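\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo_o}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Subgroup Growth of the Nottingham Group]{The Subgroup Growth Constant of the Nottingham Group in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N$ be the Nottingham group over a finite field of characteristic $p$. We prove that $\N$ has $p^{(\gamma+o(1))k^2}$ subgroups of index $p^k$, where $\gamma=1/8$ if $p$ is odd and $\gamma=25/96$ if $p=2$.

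We also determine how many generators a subgroup of index $p^k$ can require. Up to a bounded error, the optimal bound is $k$ if $p$ is odd and $5k/3$ if $p=2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
How many subgroups of a given index are there in the group of formal changes of one variable over a finite field? Does the answer depend on the field? We answer both questions at the level of logarithmic asymptotics, and find that characteristic two is the only exception to a uniform law.

Let $q$ be a power of a prime $p$. The \emph{Nottingham group}
\[
\N=\{x+h \ :\ h\in x^2\F_q[[x]]\}
\]
is a finitely generated pro-$p$ group under composition. It has finite index in the automorphism group of the local field $\F_q((x))$, and it contains every countably based pro-$p$ group by a theorem of Camina \cite{Cam}. Given a pro-$p$ group $G$, we write $a_n(G)$ for the number of its open subgroups of index $n$, and $d(G)$ for its minimal number of topological generators.

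We recall the results that are closest to our problem; see \cite[Chapter 4]{LSe} for a general account. Lubotzky and Mann \cite{LM} showed that $a_n(G)$ grows polynomially if and only if $G$ is $p$-adic analytic. Shalev \cite{Sha} proved that a bound $a_{p^k}(G)\le p^{ck^2}$ for large $k$, with $c<1/8$, already forces $G$ to be analytic. Bounds of the form $p^{O(k^2)}$ hold for many analytic groups over $\F_q[[t]]$, by work of Lubotzky and Shalev \cite{LSh}, and for $\N$ itself, at least when $q=p\ge5$, by work of Leedham-Green and Shalev (cf. \cite{LSe}).

The constants in such bounds have been improved several times. Barnea and Guralnick \cite{BG} obtained $p^{k(k+5)/2}$ for the first congruence subgroup of $\mathrm{SL}_2(\F_p[[t]])$, with $p>2$. Chevalley groups were treated by Ab\'ert, Nikolov and Szegedy \cite{ANS} and by Capdeboscq, Kirkina and Rumynin \cite{CKR}. We also recall an announcement by Barnea and Klopsch of the constant $1/8$ for certain subgroups of infinite index in $\N$; we have not seen a written version and do not use it. As far as we know, the constant of $\N$ has not been determined for any $q$.

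\begin{teo}\label{teo:growth}
Let $U$ be $\N$ or any of its open subgroups. Then
\[
\lim_{k\to\infty}\frac{\log_p a_{p^k}(U)}{k^2}=
\begin{cases} 1/8 & \text{if } p\neq2,\\ 25/96 & \text{if } p=2.\end{cases}
\]
\end{teo}

Both values have the form $\rho^2/(4\rho+4)$, where
\[
\rho=1 \ \text{ if } p\ne 2, \qquad \rho=5/3\ \text{ if } p=2 .
\]
The meaning of $\rho$ is given by our second result, in which $P^{\ab}$ is the quotient of $P$ by its closed commutator subgroup $P'$.

\begin{teo}\label{teo:ab}
There is a constant $C=C(q)$ such that every open subgroup $P$ of index $p^k$ in $\N$ satisfies
\begin{itemize}
\item $\log_p|P^{\ab}|\le k+C$, if $p\ne2$;
\item $3\,d(P)+\log_2|P^{\ab}|\le \frac{20}{3}k+C$, if $p=2$.
\end{itemize}
In particular $d(P)\le\rho k+C$. Moreover, there is a descending chain of open subgroups, with trivial intersection and bounded successive indices, whose members satisfy $d(P)\ge\rho k-C$.
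\end{teo}

The usual way to bound $d(P)$ is to pass to the graded Lie algebra. That is enough for odd $p$. For $p=2$ the graded Lie algebra of $\N$ is solvable, and half of the leading terms of $P'$ are invisible in it (cf. \cite{Heg} for the group theory of this case). Our argument has two ingredients.
\begin{description}
\item[weights] We order the monomials $x^n$ by weights that depend on $n$ modulo $4$, using one order for a subgroup and another for its commutators. This exposes the cubic terms of the group law. The extremal subgroups turn out to be those whose odd terms start twice as late as their even terms.
\item[truncation] Every open subgroup $P$ is assigned one of these extremal subgroups $H_\mu$. We estimate the commutators of $P\cap H_\mu$ first, and then show that the remaining elements of $P$ create enough new commutators.
\end{description}

\subsection{From abelian quotients to subgroups}
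Counting chains of maximal subgroups by means of Theorem \ref{teo:ab} only gives the constant $\rho/2$. To reach the true value, we show that the subgroups of a finite $p$-group lie, up to bounded index, in a small number of abelian sections (Proposition \ref{pro:sections}). The idea of first fixing a subgroup with few generators goes back to Sims's enumeration of $p$-groups \cite{Sim}. We combine it with theorems of Bergman and Lenstra \cite{BL} and of P.~M.~Neumann \cite{Neu}. Abelian sections also account for the number of subgroups of the symmetric groups, as Roney-Dougal and Tracey \cite{RT} proved by other methods.

\medskip

Section \ref{sec:leading} sets up weights and leading terms. Theorem \ref{teo:ab} is proved in section \ref{sec:odd} for odd $p$, and in section \ref{sec:two} for $p=2$. The reduction to abelian sections occupies section \ref{sec:sections}, and section \ref{sec:count} completes the proof of Theorem \ref{teo:growth}.

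\section{Leading terms of a subgroup}\label{sec:leading}
All subgroups of $\N$ are assumed to be closed. We denote by $v$ the $x$-adic valuation and put
\[
\N_M=\{g\in\N : v(g-x)\ge M\},\qquad \kappa(P)=\log_q|\N:P| .
\]
The groups $\N_M$ are open and normal. Powers of series are ordinary powers, and composition is always written $\circ$. In sections \ref{sec:leading}--\ref{sec:two}, implied constants depend only on $q$.

\subsection{Weights and gaps}
\begin{defi}
A \emph{weight} is an injective function $w:\mathbb{Z}_{\ge2}\to\mathbb{R}$ such that $w(n)-n$ is bounded. The \emph{leading term} of a nonzero $\phi\in x^2\F_q[[x]]$ is its nonzero term $cx^n$ with least $w(n)$. We set $w(\phi)=w(n)$ and $w(0)=\infty$. The leading term of an element $g\in\N$ means that of $g-x$.

The weight is \emph{admissible} for a subgroup $P$ if $w(g^n-x^n)>w(n)$ for all $g\in P$ and $n\ge2$.
\end{defi}

Admissibility implies that $\phi\circ g$ and $\phi$ have the same leading term for $g\in P$. The \emph{standard weight} $w(n)=n$ is admissible for $\N$.

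\begin{defi}
Let $w$ be admissible for $P$. Let $K_n(P)$ consist of $0$ and of all $c$ such that $cx^n$ is the leading term of an element of $P$. The \emph{gap} of $P$ at $n$ is
\[
\delta_n(P)=1-\log_q|K_n(P)|\in[0,1].
\]
\end{defi}

\begin{lem}\label{lem:gaps}
Let $w$ be admissible for $P$. Then:
\begin{enumerate}[(a)]
\item $P_{\ge r}=\{g\in P: w(g-x)\ge r\}$ is a subgroup for every real $r$, and each $K_n(P)$ is an additive subgroup of $\F_q$;
\item $\kappa(P)=\sum_{n\ge2}\delta_n(P)$;
\item if $\delta_n(P)=0$ whenever $w(n)\ge r$, then $P$ contains every $g\in\N$ with $w(g-x)\ge r$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $g_1\circ g_2-x=(g_1-x)\circ g_2+(g_2-x)$. Hence $P_{\ge r}$ is a closed submonoid of a profinite group, and thus a subgroup. The same identity shows that the coefficient of $x^n$ is a homomorphism from $P_{\ge w(n)}$ onto $K_n(P)$. This proves (a).

Since $g_1-g_2=(g_1\circ g_2^{-1}-x)\circ g_2$, two elements of $P$ agree at all exponents of weight less than $r$ if and only if they lie in the same right coset of $P_{\ge r}$. So the elements of $P$ have exactly $\prod_{w(n)<r}|K_n(P)|$ truncations to these exponents. The Haar measure of $\N$ is the product measure on the coefficients, and $P$ is closed. Therefore $P$ has measure $\prod_n(|K_n(P)|/q)$, which gives (b). Under the hypothesis of (c), the same count shows that $P_{\ge r}$ is dense in $\{g\in\N:w(g-x)\ge r\}$, hence equal to it.
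\end{proof}

In particular, a subgroup of index $p^k$ has at most $k$ nonzero gaps.

\subsection{Commutators}
Throughout the paper we write $u=x+f$ and $g=x+h$ for two elements of $\N$. Let $D_j$ be the $j$th Hasse derivative, $D_jx^n=\binom nj x^{n-j}$. Define
\[
\Theta(f,h)=h(x+f)-h=\sum_{j\ge1}f^jD_jh,\qquad
\Delta=\Theta(h,f)-\Theta(f,h).
\]
Then $\Delta=u\circ g-g\circ u$, and the commutator of $u$ and $g$ is
\[
u\circ g\circ(g\circ u)^{-1}=x+\Delta\circ(g\circ u)^{-1}.
\]
If $w$ is admissible for a group containing $u$ and $g$, this commutator and $\Delta$ have the same leading term. We shall often use the estimate
\begin{equation}\label{equ:tail}
v(f^jD_jh)\ge j\,(v(f)-1)+v(h).
\end{equation}

\begin{rem}\label{rem:transfer}
All our bounds for gaps arise as follows. Fix $u\in P$. Suppose that, whenever $g\in P$ has leading term $cx^n$, the series $\Delta$ has leading term $c_0c\,x^{n+b}$, possibly for a second admissible weight, with $c_0\ne0$ independent of $g$. Then $\delta_{n+b}(P')\le\delta_n(P)$. If this holds for all $n=n_0,n_0+d,n_0+2d,\ldots$, then the gaps of $P'$ in the class of $n_0+b$ modulo $d$ add up to at most
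\[
\frac{n_0+b}{d}+\sum_{i\ge0}\delta_{n_0+id}(P).
\]
\end{rem}

\section{Case $p\ne2$}\label{sec:odd}
Here the standard weight is sufficient. If $u$ and $g$ have leading terms $cx^a$ and $c'x^n$, with $a\not\equiv n \pmod p$, then \eqref{equ:tail} shows that $\Delta$ has leading term
\begin{equation}\label{equ:witt}
(a-n)\,cc'x^{a+n-1}.
\end{equation}

\begin{pro}\label{pro:level_odd}
Let $p\neq2$. Every subgroup $P$ of index $p^k$ contains $\N_M$ for some $M=O(k+1)$.
\end{pro}
\begin{proof}
If $n$ exceeds a suitable multiple of $k+1$, there are more than $2k$ pairs $(a,b)$ with $a,b\ge2$, $a+b-1=n$ and $a\not\equiv b\pmod p$. One of them has $\delta_a(P)=\delta_b(P)=0$, so $\delta_n(P)=0$ by \eqref{equ:witt}. Apply Lemma \ref{lem:gaps}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ab} for $p\ne2$]
For a class $i$ modulo $p$, let $e_i$ be the sum of the gaps of $P$ in that class, and let $a_i$ be its least exponent with $K_{a_i}(P)\ne0$. Then $a_i\le pe_i+O(1)$. Fix $u\in P$ with leading exponent $a_i$, and apply \eqref{equ:witt} to all $n\equiv i+1$. By Remark \ref{rem:transfer}, the gaps of $P'$ in the class $2i$ add up to at most $e_i+e_{i+1}+O(1)$. As $2i$ runs over all classes, we get $\kappa(P')\le2\kappa(P)+O(1)$, which is the upper bound.

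The quotient $\N_M/\N_{2M-1}$ is elementary abelian of order $q^{M-1}$, and $\kappa(\N_M)=M-2$. So the groups $\N_M$ form the required chain.
\end{proof}

\section{Case $p=2$}\label{sec:two}
For a series $\phi$, let $\phi_\ev$, $\phi_\od$ and $\phi_{[3]}$ be the sums of its terms whose exponents are even, odd, and congruent to $3$ modulo $4$, respectively. Note that $\phi_\od=x\phi'$. From now on, \emph{class} $i$ means the residue class of $i$ modulo $4$.

\subsection{Weights modulo four}
Let $0<s_1\le s_3$ be non-integers such that $s_3-s_1$ is zero or a non-integer. Define the weight
\[
w_{s_1,s_3}(n)=\begin{cases} n&\text{if $n$ is even},\\ n-s_1&\text{if } n\equiv1 \pmod 4,\\ n-s_3&\text{if } n\equiv 3\pmod 4.\end{cases}
\]
We abbreviate $w_\sigma=w_{\sigma,\sigma}$.

\begin{lem}\label{lem:adm}
If $v(g_{[3]})>s_3-s_1+1$ for all $g\in P$, then $w_{s_1,s_3}$ is admissible for $P$. In particular, $w_\sigma$ is admissible for $\N$.
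\end{lem}
\begin{proof}
All exponents in $g^n-x^n$ exceed $n$. If $n$ is even, they are all even. If $n$ is in class $3$, every larger exponent has larger weight. If $n$ is in class $1$, only the terms in class $3$ need to be checked. Since $g^{n-1}\in\F_q[[x^4]]$, their sum is $g_{[3]}g^{n-1}$, whose valuation exceeds $n+s_3-s_1$.
\end{proof}

\begin{defi}
Fix an irrational $\sigma>0$. The \emph{level} of $g=x+h$ is $\ell(g)=w_\sigma(h)$. We set
\[
\N^\sigma=\{g\in\N:\ell(g)>\sigma+1\}.
\]
For $s>\sigma+1$ with $s,\,s+2\sigma\notin\mathbb{Z}$, we write $w^s=w_{s-1,\,s-1+2\sigma}$.
\end{defi}

By definition of the level,
\begin{equation}\label{equ:level}
v(h)\ge\ell(g),\qquad v(h_\od)\ge\ell(g)+\sigma .
\end{equation}
The set $\N^\sigma$ is a subgroup, and $w^s$ is admissible for it by Lemma \ref{lem:adm}.

\subsection{Leading terms of commutators and squares}
In characteristic two we have $g\circ g-x=\Theta(h,h)$. The part of $\Delta$ that comes from $j=1$ is the even series
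\begin{equation}\label{equ:wronskian}
fh'+hf'=f_\ev h'+h_\ev f' .
\end{equation}
The derivative of $\Theta(f,h)-fh'$ is $(1+f')(h'(x+f)-h')$. Since $h'$ is an even series, it follows that
\begin{equation}\label{equ:odd}
\big(\Theta(f,h)-fh'\big)_\od=x(1+f')\sum_{j\ge1}f^{2j}D_{2j}h' ,
\qquad xD_2h'=x^{-2}h_{[3]} .
\end{equation}

\begin{lem}\label{lem:rules}
Let $u,g\in\N^\sigma$ have leading terms $cx^a$ and $c'x^n$ for $w_\sigma$. The following hold for the weight $w^s$.
\begin{enumerate}[(a)]
\item If $a+n$ is odd and $\ell(u),\ell(g)\ge s$, then $\Delta$ has leading term $cc'x^{a+n-1}$.
\item If $n$ is in class $3$, $\ell(u)<\ell(g)$ and $\ell(u)\le s$, then $\Delta$ has leading term $c^2c'x^{2a+n-2}$.
\item We have $w^s(g\circ g-x)\ge2\ell(g)+2\sigma-s$. If $n$ is odd, then $g\circ g$ has leading term $c'^2x^{2n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $W=\ell(u)+\ell(g)+\sigma-1$ and write
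\[
\Theta(f,h)=fh'+x^{-2}f^2h_{[3]}+R .
\]
The middle summand is the sum of $x^{-2}f_\ev^2h_{[3]}$, which lies in class $1$, and $x^{-2}f_\od^2h_{[3]}$, which lies in class $3$. By \eqref{equ:level}, their valuations are at least $W+\ell(u)-1$ and $W+\ell(u)+2\sigma-1$. Hence
\begin{equation}\label{equ:main}
w^s(x^{-2}f^2h_{[3]})\ge W+\ell(u)-s .
\end{equation}
If $n$ is in class $3$, equality holds and the leading term is $c^2c'x^{2a+n-2}$.

By \eqref{equ:tail}, $v(R_\ev)\ge2\ell(u)+\ell(g)-2$. By \eqref{equ:odd},
\[
v(R_\od)\ge\min\{W+2\ell(u)+\sigma-2,\ W+3\ell(u)-3\}.
\]
As $\ell(u)>\sigma+1$, the first bound exceeds $W$ and the second exceeds $W+\ell(u)+2\sigma-1$. Thus
\begin{equation}\label{equ:rest}
w^s(R_\ev)>W,\qquad w^s(R_\od)>W+\ell(u)-s .
\end{equation}
The same estimates hold for $\Theta(h,f)$, with $u$ and $g$ interchanged. Finally, the series \eqref{equ:wronskian} has weight at least $W$. If $a+n$ is odd, it has weight exactly $W$ and leading term $cc'x^{a+n-1}$.

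In case (a), all odd terms of $\Delta$ have weight at least $W$, and hence greater than $W$, because $w^s$ is injective. In case (b), the number $W+\ell(u)-s$ is at most $W$ and less than $W+\ell(g)-s$. Both assertions now follow from \eqref{equ:main} and \eqref{equ:rest}.

For (c), take $u=g$ and note that $hh'=h_\ev h'+xh'^2$. The first summand is even and has weight at least $W$. The second lies in class $1$ and has weight at least
\[
2\ell(g)+2\sigma-s=W+\sigma+1-s,
\]
with equality if $n$ is odd. This number is less than both $W$ and $W+\ell(g)-s$, so (c) follows in the same way.
\end{proof}

\begin{pro}\label{pro:level_two}
Let $p=2$. Every subgroup $P$ of index $2^k$ contains $\N_M$ for some $M=O(k+1)$.
\end{pro}
\begin{proof}
Take $\sigma<1$, so that $\N^\sigma=\N$, and take $4k+8<s<4k+9$. Call an exponent \emph{full} if the gap of $P$ at it, for $w_\sigma$, is zero. At most $k$ exponents are not full. Let $n\ge20(k+2)$.

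If $n$ is even, there are more than $2k$ even integers $a\in(s,2s]$. For one of them, both $a$ and $n-a+1$ are full, and Lemma \ref{lem:rules}(a) applies. If $n$ is odd, there are more than $2k$ integers $a\in[2,s]$ with $2a\equiv n-1\pmod4$. For one of them, both $a$ and $n-2a+2$ are full, and Lemma \ref{lem:rules}(b) applies. In either case $\delta_n(P)=0$ for $w^s$. We conclude by Lemma \ref{lem:gaps}(c).
\end{proof}

\subsection{The extremal subgroups}
\begin{defi}
For an integer $\mu\ge2$, let
\[
H_\mu=\{x+h\in\N\ :\ v(h)>\mu,\ v(h_\od)\ge2\mu-1\}.
\]
\end{defi}
Fix an irrational $\eta\in(0,1/2)$. For the rest of this section we take
\[
\sigma=\mu-1-\eta,\qquad m=\mu+\eta .
\]
Then $H_\mu=\{g:\ell(g)\ge m\}$ is a subgroup of $\N^\sigma$, and $\kappa(H_\mu)=\frac32\mu+O(1)$. Recall that the Frattini subgroup $\Phi(P)$ of a pro-$2$ group is topologically generated by squares, contains $P'$, and has index $2^{d(P)}$.

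\begin{lem}\label{lem:extremal}
Let $x+h\in\Phi(H_\mu)$. The even exponents in $h$ are at least $3\mu-2$, those in class $1$ are at least $4\mu-3$, and those in class $3$ are at least $6\mu-5$. In particular $\kappa(\Phi(H_\mu))\ge4\mu-O(1)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rules}(c) with $s=m$, all squares lie in the subgroup $\{x+h\in H_\mu: w^m(h)\ge m+2\sigma\}$. Since $m+2\sigma=3\mu-2-\eta$, this gives the three bounds. They exclude $\frac32\mu+\mu+\frac32\mu-O(1)$ exponents.
\end{proof}

\subsection{The truncation of an open subgroup}
Fix an open subgroup $P$ of $\N$.

\begin{defi}
An element $x+h$ is \emph{steep} if $v(h_\od)<2v(h)-1$. Let $2\mu-1$ be the least value of $v(h_\od)$ over the steep elements of $P$, and let $u_*$ be a steep element attaining it. The \emph{truncation} of $P$ is $P_1=P\cap\N_{\mu+1}$.
\end{defi}

Steep elements exist, since $x+x^n\in P$ for large odd $n$. The minimality of $\mu$ has the following consequences.
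\begin{itemize}
\item We have $P_1\subset H_\mu$ and $u_*\in P_1$. For $w_\sigma$, the element $u_*$ has leading exponent $2\mu-1$ and level $m$.
\item No element $x+h$ of $P\setminus P_1$ is steep. Hence
\begin{equation}\label{equ:flat}
v(h)\ \text{is even and}\ v(h')\ge2v(h)-2\qquad\text{for } x+h\in P\setminus P_1 .
\end{equation}
\end{itemize}
The gaps of $P_1$ equal $1$ at the even exponents $n\le\mu$ and at the odd exponents $n<2\mu-1$. Let $e_i$ be the sum of its \emph{remaining} gaps in class $i$, for the weight $w_\sigma$. Put $e=e_0+e_1+e_2+e_3$ and $t=\log_q|P:P_1|$. Then
\begin{equation}\label{equ:kappa}
\kappa(P)=\tfrac32\mu+e-t+O(1).
\end{equation}

\begin{pro}\label{pro:trunc}
We have
\begin{align*}
\kappa(\Phi(P_1))&\le4\mu+e+e_3+O(1),\\
\kappa(P_1')&\le4\mu+\tfrac72(e_0+e_2)+2(e_1+e_3)+O(1).
\end{align*}
\end{pro}
\begin{proof}
We use Lemma \ref{lem:rules} and Remark \ref{rem:transfer}, and omit the terms $O(1)$.

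\medskip
\textbf{The group $\Phi(P_1)$.} We compute its gaps for $w^s$ with $s=m$.
\begin{itemize}
\item Part (a) with $u=u_*$ sends each even $n>\mu$ to $n+2\mu-2$. So the even gaps add up to at most $\frac32\mu+e_0+e_2$.
\item Part (b) with $u=u_*$ sends each $n>2\mu-1$ in class $3$ to $n+4\mu-4$. So the gaps in class $3$ add up to at most $\frac32\mu+e_3$.
\item Part (c) sends each odd $n\ge2\mu-1$ to $2n-1$, injectively on coefficients. So the gaps in class $1$ add up to at most $\mu+e_1+e_3$.
\end{itemize}
The sum of these bounds is $4\mu+e+e_3$.

\medskip
\textbf{The group $P_1'$.} Let $\alpha$ be the least even leading exponent of $P_1$ for $w_\sigma$. For $i\in\{0,2\}$, let $\alpha_i$ be the least one in class $i$ that exceeds $\alpha$. Counting the gaps below them gives
\begin{equation}\label{equ:alpha}
\alpha\le\mu+2(e_0+e_2)+O(1),\qquad \alpha_i\le\mu+4e_i+O(1).
\end{equation}
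We compute the gaps of $P_1'$ for $w^s$ with $\alpha<s<\alpha+1$. Note that $m<\alpha$.
\begin{itemize}
\item Apply (a) with $a=\alpha_i$ to all $n>s+\sigma$ in class $1$. The gaps in class $i$ add up to at most $\frac14(\alpha_i+\alpha+\mu)+e_1$.
\item Apply (b) with $u=u_*$, as above. The gaps in class $3$ add up to at most $\frac32\mu+e_3$.
\item Apply (b) with $a=\alpha$ to all $n>\alpha+\sigma$ in class $3$. The gaps in class $1$ add up to at most $\frac14(3\alpha+\mu)+e_3$.
\end{itemize}
The total is $\frac14(\alpha_0+\alpha_2+5\alpha+9\mu)+2(e_1+e_3)$, and we conclude by \eqref{equ:alpha}.
\end{proof}

\subsection{The elements outside the truncation}
The bounds of Proposition \ref{pro:trunc} do not involve $t$, whereas $\kappa(P)$ decreases with $t$. The next result makes up the difference.

\begin{pro}\label{pro:gain}
Both $\kappa(\Phi(P_1))-\kappa(\Phi(P))$ and $\kappa(P_1')-\kappa(P')$ are at least
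\[
\tfrac83\,t-e+\tfrac13\,e_3-O(1).
\]
\end{pro}

Let $a$ be the least value of $v(g-x)$ on $P$. If $a>\mu-2$, then $t\le2$ and there is nothing to prove. So we assume that $a\le\mu-2$. By \eqref{equ:flat}, $a$ is even.

Fix $u_0=x+f_0\in P$ with $v(f_0)=a$, and let $c$ and $c_1$ be the coefficients of $x^a$ and $x^{2a-1}$ in $f_0$. The binomial coefficient $\binom n2$ is even in class $0$ and odd in class $2$. As $c\ne0$, we can choose $i\in\{0,2\}$ such that
\[
c_1+c^2\tbinom n2\ne0\qquad\text{for all $n$ in class $i$}.
\]
We now work with the weight $\tilde w=w_{a-1/2}$, which is admissible for $\N$.

\begin{lem}\label{lem:low}
Let $g\in P$ have leading term $c'x^n$ for $\tilde w$. The following hold for the same weight.
\begin{enumerate}[(a)]
\item If $n>a$ is in class $i$ and $u=u_0$, then $\Delta$ has leading term $\big(c_1+c^2\binom n2\big)c'x^{n+2a-2}$.
\item If $n\ge2\mu-1$ is in class $3$ and $u=u_0$, then $\Delta$ has leading term $c^2c'x^{n+2a-2}$.
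\item If $n\ge2\mu-1$ is in class $1$ and $u=x+c_2x^b+\cdots\in P$, with $c_2\ne0$ and $a<b\le\mu$, then $\Delta$ has leading term $c_2c'x^{n+b-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
In all cases $v(f')\ge2v(f)-2$ by \eqref{equ:flat}. By \eqref{equ:wronskian} and \eqref{equ:odd}, $\Delta_\od$ is the sum of two series, of valuations at least
\begin{equation}\label{equ:two}
2v(f)+v(h')-1\qquad\text{and}\qquad 2v(h)+v(f')-1 .
\end{equation}

In case (a), we have $v(h)=n\ge a+2$ and $v(h')\ge n+a$. By \eqref{equ:tail} and \eqref{equ:wronskian}, the only summands of $\Delta$ that can have valuation at most $n+2a-2$ are $h_\ev f'$ and $f^2D_2h$. Their sum starts with the stated term. By \eqref{equ:two}, $v(\Delta_\od)\ge n+3a-1$, so $\tilde w(\Delta_\od)>n+2a-2$.

In the other two cases, $v(h')=n-1$, $v(h)\ge n-a+1$ and $n>2a-1$. In case (b), the first series in \eqref{equ:two} starts with $c^2c'x^{n+2a-2}$, which has weight $n+a-\frac32$. The second has valuation at least $2n-1>n+2a-2$. Moreover $v(\Delta_\ev)\ge n+a-1$, by \eqref{equ:tail} and \eqref{equ:wronskian}.

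In case (c), $b$ is even, so $b\ge a+2$. The summand $f_\ev h'$ starts with the stated term. All other summands of $\Delta$ have valuation at least
\[
\min\{n+2b-a-1,\ 2n-2a+b\}>n+b-1 .
\]
By \eqref{equ:two}, $v(\Delta_\od)\ge n+2b-2$, so $\tilde w(\Delta_\od)>n+b-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gain}]
Call an exponent \emph{small} if it is even and less than $3\mu-2$, or odd and less than $4\mu-3$. By Lemma \ref{lem:extremal}, the groups $P_1'\subset\Phi(P_1)$ have no small leading exponents. So, by Lemma \ref{lem:gaps}(b) for $\tilde w$, both differences in the statement are at least
\[
T=\sum_{n\ \mathrm{small}}\log_q|K_n(P')| .
\]

Define $\tilde e_j$ in the same way as $e_j$, but for $\tilde w$. These four numbers also add up to $e$. Since $a-\frac12<\sigma$, an odd term that is leading for $\tilde w$ is also leading for $w_\sigma$. Therefore $\tilde e_3\ge e_3$.

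For $j\in\{0,2\}$, let $t_j$ be the sum of $\log_q|K_n(P)|$, for the standard weight, over the exponents $a<n\le\mu$ in class $j$. By \eqref{equ:flat}, an element with $a<v(h)\le\mu$ has the same leading term for the standard weight and for $\tilde w$. We also have
\begin{equation}\label{equ:t}
t\le t_0+t_2+1,\qquad t_j\le\tfrac14(\mu-a)+1 .
\end{equation}
The three parts of Lemma \ref{lem:low} produce exponents in the classes $i+2$, $1$ and $i$, respectively. Let $T_a$, $T_b$ and $T_c$ be the contributions of these distinct classes to $T$. We omit the terms $O(1)$.
\begin{itemize}
\item Apply (a) to elements of $P$ with $a<n\le\mu$, and to elements of $P_1$ with $\mu<n<3\mu-2a$. This gives $T_a\ge t_i+\frac12(\mu-a)-\tilde e_i$.
\item Apply (b) to elements of $P_1$ with $2\mu-1\le n<4\mu-2a-1$. This gives $T_b\ge\frac12(\mu-a)-\tilde e_3$.
\item If $t_i>0$, let $b$ be the least exponent that contributes to $t_i$, so that $\mu-b\ge4t_i-4$. Apply (c) to elements of $P_1$ with $2\mu-1\le n<3\mu-b-1$. This gives $T_c\ge t_i-\tilde e_1$, which also holds if $t_i=0$.
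\end{itemize}
Since $T_b\ge0$, we obtain
\[
T\ge T_a+\tfrac23T_b+T_c\ge2t_i+\tfrac56(\mu-a)-e+\tfrac13\tilde e_3-O(1).
\]
Finally, \eqref{equ:t} gives
\[
\tfrac83t\le2t_i+\tfrac23t_i+\tfrac83t_{2-i}+O(1)\le2t_i+\tfrac56(\mu-a)+O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{teo:ab} for $p=2$}
Propositions \ref{pro:trunc} and \ref{pro:gain}, together with \eqref{equ:kappa}, yield
\begin{align*}
3\kappa(\Phi(P))+\kappa(P')
&\le16\mu-\tfrac{32}3t+\tfrac{21}2(e_0+e_2)+9e_1+\tfrac{32}3e_3+O(1)\\
&\le\tfrac{32}3\kappa(P)+O(1).
\end{align*}
Subtracting $4\kappa(P)$ and multiplying by $\log_2q$ gives the stated inequality. It implies $d(P)\le\frac53k+O(1)$, because $d(P)\le\log_2|P^\ab|$. By Lemma \ref{lem:extremal},
\[
\log_q|H_\mu:\Phi(H_\mu)|\ge\tfrac52\mu-O(1)=\tfrac53\kappa(H_\mu)-O(1),
\]
so the groups $H_\mu$ form the required chain. \qed

\section{Families of abelian sections}\label{sec:sections}
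This section concerns arbitrary finite $p$-groups.

\begin{defi}
Two subgroups $A,B$ of a group are \emph{$c$-close} if $A\cap B$ has index at most $c$ in each of them.
\end{defi}

\begin{rem}\label{rem:close}
A subgroup of a finite $p$-group $F$ has at most $|F|$ subgroups of index $p$, and has index $p$ in at most $|F|$ subgroups of $F$. Hence the number of subgroups that are $c$-close to it is at most $|F|^{c'}$, where $c'$ depends only on $c$.
\end{rem}

\subsection{Two classical theorems}
\begin{teo_o}[Bergman and Lenstra \cite{BL}]
For every $M$ there is $c$ with the following property. If $A,K$ are subgroups of a group and $|A:A\cap A^y|\le M$ for all $y\in K$, then $A$ is $c$-close to a subgroup normalized by $K$.
\end{teo_o}

\begin{teo_o}[P.~M.~Neumann \cite{Neu}]
For every $\epsilon>0$ there is $c$ with the following property. If two independent uniform elements of a finite group $G$ commute with probability at least $\epsilon$, then $G$ has normal subgroups $K\subset L$ such that $L/K$ is abelian, $|K|\le c$ and $|G:L|\le c$.
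\end{teo_o}

We pass from the first theorem to the second by an observation from the theory of rewritable groups (cf. \cite{EP}).

\begin{lem}\label{lem:rewrite}
Suppose that any $r$ elements of a finite group $G$ generate a subgroup of order less than $r!$. Then two independent uniform elements of $G$ commute with probability at least $(r!)^{-2}$.
\end{lem}
\begin{proof}
For each $r$-tuple, two different orderings give the same product. So there are two fixed orderings whose products agree on a uniform tuple $(y_1,\ldots,y_r)$ with probability at least $(r!)^{-2}$. After cancelling their common initial segment, this equality reads $y_jA=By_jC$. Here $A,B,C$ do not involve $y_j$, and $B$ is a nonempty product of distinct variables. Given the other variables, there are at most $|C_G(B)|$ solutions $y_j$. As $B$ is uniformly distributed, the mean of $|C_G(B)|/|G|$ is the commuting probability.
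\end{proof}

\subsection{The covering family}
\begin{pro}\label{pro:sections}
For every $\epsilon>0$ there is $c=c(p,\epsilon)$ with the following property. Every group $F$ of order $p^N$ has a family $\mathcal P$ of at most $p^{\epsilon N^2+cN}$ subgroups such that each subgroup $H$ of $F$ is $c$-close to a subgroup $H^*$ with $P'\subset H^*\subset P$ for some $P\in\mathcal P$.
\end{pro}
\begin{proof}
Fix an integer $\theta\ge2/\epsilon$ and put $M=p^\theta$. \emph{Bounded} will mean bounded in terms of $M$, and \emph{close} will mean $c$-close for a bounded $c$. We construct $P$ from $H$ in two steps, and then count the possible outcomes.

\medskip
\textbf{Step 1.} Among all finite sequences $x_1,\ldots,x_s$ in $H$, including the empty one, choose one that maximizes $|\langle x_1,\ldots,x_s\rangle|/M^s$. Let $Q_0$ be the subgroup it generates. Then $s\le N/\theta$ and
\begin{equation}\label{equ:slow}
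|\langle Q_0,y_1,\ldots,y_r\rangle:Q_0|\le M^r\qquad\text{for all } y_1,\ldots,y_r\in H .
\end{equation}
In particular $|Q_0:Q_0\cap Q_0^y|\le|\langle Q_0,y\rangle:Q_0^y|\le M$ for $y\in H$. By the theorem of Bergman and Lenstra, $Q_0$ is $c_1$-close to a normal subgroup $Q_1$ of $H$, with $c_1$ bounded.

By \eqref{equ:slow}, any $r$ elements of $H/Q_1$ generate a group of order at most $c_1M^r$. This is less than $r!$ for a bounded $r$. Lemma \ref{lem:rewrite} and Neumann's theorem provide normal subgroups $Q\subset H_1$ of $H$ such that $Q$ is close to $Q_0$, the index $|H:H_1|$ is bounded, and $B=H_1/Q$ is abelian.

\medskip
\textbf{Step 2.} We work in $\bar F=N_F(Q)/Q$. Choose a sequence $b_1,\ldots,b_{s'}$ in $B$ that minimizes $M^{s'}|C_{\bar F}(b_1,\ldots,b_{s'})|$, and let $C$ be this centralizer. Then $s'\le N/\theta$, $B\subset C$, and $|C:C_C(b)|\le M$ for all $b\in B$.

Let $D$ be the diagonal of $C\times C$. The last inequality says that $|D:D\cap D^{(b,1)}|\le M$. Hence $D$ is close to a subgroup $D_1$ of $C\times C$ that is normalized by $B\times1$. Define the subgroup
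\[
\bar P=\{y\in C\ :\ (y,y)\in D_1 \text{ and } (y,1) \text{ normalizes } D_1\}.
\]
The index $|B:B\cap\bar P|\le|D:D\cap D_1|$ is bounded. For $y,z\in\bar P$ we have
\[
([y,z],1)=[(y,1),(z,z)]\in D_1\cap(C\times1).
\]
The group on the right meets $D$ trivially, so its order is bounded. Thus $|\bar P'|$ is bounded.

Let $P$ and $Z$ be the preimages of $\bar P$ and $\bar P'$ in $N_F(Q)$, and put $H^*=(H_1\cap P)Z$. Then $P'\subset H^*\subset P$, and $H_1\cap P$ has bounded index in both $H$ and $H^*$.

\medskip
\textbf{The count.} The group $P$ is determined by $Q$, $C$ and $D_1$. There are at most $p^{N^2/\theta}$ choices for $Q_0$, and at most as many for $C$ once $Q$ is known. By Remark \ref{rem:close}, there are $p^{O(N)}$ choices for $Q$ given $Q_0$, and for $D_1$ given $C$, with a bounded implied constant.
\end{proof}

\begin{rem}
Step 2 is closely related to a theorem of Detomi and Shumyatsky \cite{DS} on the probability that an element of a subgroup commutes with an element of the ambient group.
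\end{rem}

\section{Counting subgroups}\label{sec:count}
\subsection{Subgroups of abelian groups}
The coefficients in Theorem \ref{teo:ab} are explained by the following lemma.

\begin{lem}\label{lem:abelian}
Let $A$ be a finite abelian $p$-group, let $j\ge0$ be an integer, and let $K$ be a real number.
\begin{enumerate}[(a)]
\item If $\log_p|A|\le K$, then $a_{p^j}(A)\le8^j\,p^{(K+j)^2/8}$.
\item If $3d(A)+\log_p|A|\le\frac{20}3K$, then $a_{p^j}(A)\le8^j\,p^{25(K+j)^2/96}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $A\ne0$. Put $\lambda_i=\log_p|p^{i-1}A:p^iA|$, so that $d(A)=\lambda_1\ge\lambda_2\ge\cdots$ and $\log_p|A|=\sum\lambda_i$. By Birkhoff's formula and duality (cf. \cite{But}), the number of subgroups whose quotient has the analogous invariants $\nu_i\le\lambda_i$ is
\[
\prod_{i\ge1}p^{\nu_{i+1}(\lambda_i-\nu_i)}
\binom{\lambda_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}_{\!p}.
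\]
A Gaussian binomial coefficient $\binom ab_p$ is at most $4p^{b(a-b)}$. There are at most $2^j$ partitions $\nu$ of $j$, each with at most $j$ parts. So it suffices to bound
\[
E=\sum_i\nu_i(\lambda_i-\nu_i).
\]
In case (a), $E\le j(K-j)\le(K+j)^2/8$.

In case (b), put $L=\sum_{i\ge2}\lambda_i$, so that $K\ge\frac35\lambda_1+\frac3{20}L$. For any $y>0$ we have
\[
E\le yj+S,\qquad\text{where } S=\tfrac14\sum_i\max\{\lambda_i-y,0\}^2 .
\]
We claim that $S/y+\frac{24}{25}y\le K$ for a suitable $y$. If $L\le\lambda_1/5$, take $y=\frac5{11}\lambda_1$. Only $i=1$ contributes to $S$, and $S/y+\frac{24}{25}y=\frac35\lambda_1$. If $L>\lambda_1/5$, take $y=\lambda_1/2$. Then $S\le\lambda_1(\lambda_1+L)/16$, and
\[
S/y+\tfrac{24}{25}y\le\tfrac{121}{200}\lambda_1+\tfrac18L\le\tfrac35\lambda_1+\tfrac3{20}L .
\]
This proves the claim, and therefore
\[
E\le y(K+j)-\tfrac{24}{25}y^2\le\tfrac{25}{96}(K+j)^2.\qedhere
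\]
\end{proof}

\subsection{The growth formula}
\begin{proof}[Proof of Theorem \ref{teo:growth}]
Put $\gamma=\rho^2/(4\rho+4)$. For the upper bound we may assume $U=\N$. By Propositions \ref{pro:level_odd} and \ref{pro:level_two}, all subgroups of index $p^k$ contain one group $\N_M$ with $M=O(k)$. Fix $\epsilon>0$ and apply Proposition \ref{pro:sections} to $F=\N/\N_M$. Its order is $p^N$ with $N\le C_0k$, where $C_0$ depends only on $q$. We identify subgroups of $F$ with their preimages in $\N$. In what follows, implied constants may depend on $\epsilon$ and $U$.

Each subgroup $H$ of index $p^k$ is $c$-close to some $H^*$ with $P'\subset H^*\subset P$ and $P\in\mathcal P$. Write $|\N:P|=p^{k_0}$ and $|P:H^*|=p^j$, so that $k_0+j\le k+O(1)$. By Theorem \ref{teo:ab}, we can apply Lemma \ref{lem:abelian} to $P^\ab$ with $K=k_0+O(1)$, using (a) if $p\ne2$ and (b) if $p=2$. Thus each $P$ gives at most $p^{\gamma k^2+O(k)}$ groups $H^*$. Each $H^*$ gives $p^{O(k)}$ groups $H$, by Remark \ref{rem:close}. Altogether,
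\[
\log_pa_{p^k}(\N)\le(\gamma+\epsilon C_0^2)k^2+O(k).
\]
Since $\epsilon$ is arbitrary, the upper bound follows.

For the lower bound, take a member $P$ of the chain in Theorem \ref{teo:ab} such that
\[
\log_p|\N:P|=\frac{\rho+2}{2\rho+2}\,k+O(1).
\]
For large $k$ it is contained in $U$. Put
\[
j=k-\log_p|U:P|=\frac{\rho}{2\rho+2}\,k+O(1).
\]
Then $d(P)-j\ge\rho k/2-O(1)$. The subspaces of codimension $j$ in $P/\Phi(P)$ give at least
\[
p^{j(d(P)-j)}\ge p^{\gamma k^2-O(k)}
\]
subgroups of index $p^k$ in $U$.
\end{proof}

\end{document}
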